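\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}

\title{Partitioning the Nodes of a Graph with a Constant-Factor Loss in Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the nodes of a $k$-connected $n$-node graph can be partitioned into $m$ parts, for any $m$ up to a constant multiple of $k/\log n$, so that each part induces an $\Omega(k/m)$-connected subgraph and each node has $\Omega(k/m)$ neighbours in each part. The connectivity and the range of $m$ are both optimal up to constant factors. The earlier guarantees were $\Omega(k/m^2)$ and $\Omega(k/(m\log^2 n))$. The partition comes from independent random labels followed by one step in which nodes copy the label of a neighbour. That neighbour is chosen using the reduction theorem for element connectivity.
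\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple undirected graph with $n$ nodes. It is {\em $k$-connected} if $n>k$ and it stays connected whenever fewer than $k$ nodes are deleted. We call $W\subseteq V$ {\em dominating} if every node of $G$ has a neighbour in $W$, and a {\em connected dominating set} (CDS) if $G[W]$ is also connected. For $|W|\ge 2$ this is the usual notion of a CDS. Given $t>0$, we call $W$ a {\em $t$-backbone} if $W-Z$ is a CDS for every set $Z$ of fewer than $t$ nodes. For an integer $t$, this says that $G[W]$ is $t$-connected and every node has at least $t$ neighbours in $W$.

Suppose the nodes of a $k$-connected graph are to be divided into $m$ backbones. How well connected can they be? A $t$-backbone contains at least $t$ nodes of every separator, so $t=k/m$ is the most that can be guaranteed.

When edges are divided instead of nodes, the corresponding bound is attained up to a constant factor. A $\lambda$-edge-connected graph has $\lfloor\lambda/2\rfloor$ edge-disjoint spanning trees~\cite{NW,Tutte}. Karger's sampling theorem~\cite{Karger} shows that a uniformly random division into $m$ parts gives each part edge connectivity $(1-o(1))\lambda/m$ when $\lambda/m\gg\log n$. Belgi and Nutov~\cite{BN} recently proved the same statement for the node connectivity of a random division of the edges.

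Censor-Hillel, Ghaffari and Kuhn~\cite{CGK} initiated the search for analogous decompositions of the node set, and Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn~\cite{CGGHK} sharpened their bounds. These papers give two methods, each with an unavoidable loss.

The first method is to assign the nodes independently. Keeping each node with probability $p$ leaves connectivity $\Omega(p^2k)$, provided $p^2k$ is at least a large multiple of $\log n$~\cite{CGGHK}. The parts are then $\Omega(k/m^2)$-connected. The square is necessary: if two large cliques are joined by $k$ disjoint edges, then each of these edges survives with probability $p^2$.

The second method is to find disjoint CDSs and group them, as the union of $t$ of them is a $t$-backbone. There are always $\Omega(k/\log^2 n)$ disjoint CDSs~\cite{CGGHK}, which gives $t=\Omega(k/(m\log^2n))$. However, some $k$-connected graphs have only $O(k/\log n)$ disjoint CDSs, even fractionally~\cite{CGK}. So no improvement in the number of CDSs can make this argument guarantee more than $O(k/(m\log n))$.

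This leaves open whether node connectivity can be decomposed with a constant-factor loss, as edge connectivity can.

\subsection{Our contributions}

We show that it can. Throughout, $c=1/15000$; we have not tried to optimize this constant.

\begin{theorem}\label{thm:main}
Let $G$ be a $k$-connected graph with $n$ nodes, and let $p_1,\ldots,p_m$ be positive rationals with sum $1$. A randomized polynomial-time algorithm produces a partition $V_1,\ldots,V_m$ of $V$ such that $\Pr[v\in V_i]=p_i$ for all $v$ and $i$, and
\[
\Pr[\,V_i \text{ is not a } (c\,p_ik)\text{-backbone}\,]\le 2n\,e^{-c\,p_ik}\qquad\text{for every } i.
\]
\end{theorem}

Thus the quadratic loss in node sampling is caused by independence. With the same marginals and suitable correlations, the connectivity is linear in the sampling probability.

\begin{corollary}\label{cor:main}
Let $G$ be a $k$-connected graph with $n$ nodes.
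\begin{enumerate}
\item[(a)] For every positive integer $m\le ck/(4\ln n)$, there is a partition of $V$ into $m$ sets that are $(ck/m)$-backbones.
\item[(b)] Suppose $q=\lfloor ck/(8\ln n)\rfloor\ge1$, and let $n_1,\ldots,n_m\ge n/q$ be integers with sum $n$. There is a partition $V_1,\ldots,V_m$ of $V$ in which $|V_i|=n_i$ and $V_i$ is a $\frac{c\,k\,n_i}{4n}$-backbone for every $i$.
\end{enumerate}
Both partitions can be found in expected polynomial time.
\end{corollary}

By (a), a $k$-connected graph has $\Omega(k/(t+\log n))$ disjoint $t$-backbones for every $1\le t\le k$. This matches the upper bounds $k/t$ and $O(k/\log n)$ above. The logarithm enters additively, whereas grouping CDSs makes it multiplicative. Part (b) is also tight up to a constant factor, since a $t$-backbone in a $k$-regular graph has at least $tn/k$ nodes.

At the largest value of $m$, part (a) gives $\Omega(k/\log n)$ disjoint CDSs, each of which is moreover $\Omega(\log n)$-connected. In particular it improves the $\Omega(k/\log^2 n)$ bound of~\cite{CGGHK}, which is the source of the general bound on independent spanning trees quoted in~\cite{DFKPY}.

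Our algorithm gives every node a random label. Each node then, with probability $1/2$, switches to the label drawn by one of its neighbours. In the example with two cliques, the ends of the joining edges ought to copy each other, and a uniformly random neighbour would rarely achieve this. In general a node may lie near many small separators, and it can copy only one neighbour. The main step is to construct a distribution on the neighbours of each node that serves all separators simultaneously (Lemma~\ref{lem:cut}).

\section{The connectivity bound}

\subsection{Preliminaries and definitions}

Every superset of a CDS is a CDS, because each added node has a neighbour in the original set. It follows that every superset of a $t$-backbone is a $t$-backbone. It also follows that the union of $j$ disjoint $t$-backbones is a $jt$-backbone, since a set of fewer than $jt$ nodes meets one of them in fewer than $t$ nodes.

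\begin{definition}
Let $H$ be a graph with a set $T$ of {\em terminals}. Paths are {\em element-disjoint} if no two of them share an edge or a non-terminal. We say that $T$ is {\em $k$-element-connected} in $H$ if every two terminals are joined by $k$ element-disjoint paths.
\end{definition}

We use the following theorem of Hind and Oellermann~\cite{HO}; see also Cheriyan and Salavatipour~\cite{CS} and Chekuri and Korula~\cite{CK}. {\em If $T$ is $k$-element-connected in a multigraph $H$ and $e$ is an edge joining two non-terminals, then $T$ is $k$-element-connected in $H-e$ or in $H/e$.} We need it in this form.

\begin{proposition}\label{prop:forest}
If $T$ is $k$-element-connected in $H$, then one can find in polynomial time a forest $F$ in $H-T$ such that $T$ is $k$-element-connected in the subgraph formed by $F$ and the edges incident with $T$.
\end{proposition}

\begin{proof}
While some edge joins two non-terminals, delete or contract it so as to preserve $k$-element-connectivity, and discard any loops. Maximum flow computations determine which operation is allowed. The contracted edges form a forest $F$ in $H-T$. The non-terminals of the final graph correspond to node-disjoint trees of $F$, possibly single nodes. Routing each visit to a non-terminal through its tree turns element-disjoint paths of the final graph into the required paths.
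\end{proof}

\subsection{High-level approach}

A {\em random half} of a set is obtained by keeping each of its elements independently with probability $1/2$. Rather than examining the separators of a part, we show that a random half of the part is very likely to be a CDS. The following lemma is proved in Section~\ref{sec:proof}.

\begin{lemma}\label{lem:half}
In the setting of Theorem~\ref{thm:main}, a randomized polynomial-time algorithm produces a partition $V_1,\ldots,V_m$ with $\Pr[v\in V_i]=p_i$ for all $v$ and $i$, such that a random half $V_i'$ of $V_i$ satisfies
\[
\Pr[\,V_i'\text{ is not a CDS}\,]\le 2n\,e^{-p_ik/7168}.
\]
The probability is over both the partition and the choice of the half.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the partition of Lemma~\ref{lem:half}, and put $t=c\,p_ik$. Consider an outcome in which $V_i$ is not a $t$-backbone. Fix a set $Z$ with $|Z|<t$ such that $V_i-Z$ is not a CDS. The random half $V_i'$ avoids $Z$ with probability at least $2^{-t}$. When it does, $V_i'$ is a subset of $V_i-Z$ and so is not a CDS. Therefore
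\[
\Pr[\,V_i\text{ is not a $t$-backbone}\,]\le 2^t\cdot 2n\,e^{-p_ik/7168}\le 2n\,e^{-c\,p_ik},
\]
where the last step uses $2c\le 1/7168$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (a), take $p_i=1/m$. Since $m\le n$ and $ck/m\ge4\ln n$, the probability that some part fails is at most $2n^2\cdot n^{-4}\le1/2$. Being a $t$-backbone can be tested in polynomial time, so we repeat until every part succeeds.

For (b), apply (a) with $2q$ parts. The $q$ smallest parts have at most $n/q$ nodes each. Place $\lfloor qn_i/n\rfloor$ of them in $V_i$, using at most $q$ parts in total. Now $|V_i|\le n_i$. As $qn_i/n\ge1$, the set $V_i$ is a $t_i$-backbone with
\[
t_i=\Big\lfloor\frac{qn_i}{n}\Big\rfloor\cdot\frac{ck}{2q}\ge\frac{c\,k\,n_i}{4n}.
\]
Distribute the remaining nodes arbitrarily to reach the prescribed sizes.
\end{proof}

Deducing high connectivity from a very small probability of disconnection is an idea of Censor-Hillel et al.~\cite{CGGHK}. We also follow~\cite{CGK,CGGHK} in revealing a dominating set first and then merging its components, round by round, along paths with at most two internal nodes. Our addition is a correlated distribution under which paths with two internal nodes are, in total, as effective as paths with one.

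\section{A component-merging proof of Lemma~\ref{lem:half}}\label{sec:proof}

\subsection{The algorithm}

For each node $v$, fix a set $\Gamma(v)$ of exactly $k$ neighbours of $v$. The following {\em forest experiment} produces a random neighbour $\varphi(v)$ for every node $v$.

\begin{enumerate}
\item Mark each node independently with probability $1/k$.
\item For each marked node $v$, add to $G$ a new terminal $t_v$ adjacent to the nodes of $\Gamma(v)$. All nodes of $G$ are non-terminals.
\item Take a forest $F\subseteq E$ as in Proposition~\ref{prop:forest}.
\item Root each tree of $(V,F)$. Let $\varphi(v)$ be the parent of $v$, or an arbitrary neighbour of $v$ in $G$ if $v$ is a root.
\end{enumerate}

Step 3 is valid because the terminals are $k$-element-connected. Indeed, Menger's theorem gives $k$ node-disjoint paths between any two $k$-element sets $\Gamma(v)$ and $\Gamma(w)$ in the $k$-connected graph $G$, where a common node counts as a path. If there are fewer than two terminals, we take $F=\emptyset$.

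Choosing terminals at rate about $1/k$ to pass between node and element connectivity is due to Chuzhoy and Khanna~\cite{ChK}. Cheriyan and Salavatipour~\cite{CS} combined the Hind--Oellermann theorem with random colouring to pack element-disjoint Steiner trees. A single forest from our experiment may be useless for a given separator, so we use only the average over forests. In Algorithm~\ref{alg:partition}, every node runs its own copy of the experiment.

\begin{algorithm}[ht]
\caption{Label Copying}\label{alg:partition}
\begin{algorithmic}[1]
\For{each node $v$, with all random choices independent}
\State Draw a label $\lambda(v)$, equal to $i$ with probability $p_i$.
\State Make $v$ a {\em leader} or a {\em follower}, each with probability $1/2$.
\State With probability $1/2$, let $\pi(v)$ be a uniformly random node of $\Gamma(v)$.
\State Otherwise, run a fresh forest experiment and let $\pi(v)=\varphi(v)$.
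\EndFor
\State Put each leader $v$ in $V_{\lambda(v)}$ and each follower $v$ in $V_{\lambda(\pi(v))}$.
\end{algorithmic}
\end{algorithm}

The algorithm runs in polynomial time. The labels are independent of all other choices, so $\Pr[v\in V_i]=p_i$.

\subsection{The cut inequality}

Let
\begin{equation}\label{eq:x}
x(v,u)=\Pr[\pi(v)=u]=\frac12\Pr[\varphi(v)=u]+\frac1{2k}\,\mathbf 1[u\in\Gamma(v)].
\end{equation}
This is zero unless $vu\in E$. For disjoint sets $A,B\subseteq V$, write
\[
x(A,B)=\sum_{a\in A}\sum_{b\in B}\big(x(a,b)+x(b,a)\big).
\]
Each node distributes only one unit of weight. Nevertheless, separating two large sets requires removing $\Omega(k)$ nodes or $\Omega(k)$ weight.

\begin{lemma}\label{lem:cut}
If $A,S,B$ partition $V$ and $|A|,|B|\ge k/2$, then $|S|+x(A,B)\ge k/14$.
\end{lemma}

\begin{proof}
Run the forest experiment once. Let $H'$ be the graph formed by $F$ and the edges incident with terminals. Let $\mathcal E$ be the event that both $A$ and $B$ contain a marked node. The marks are independent, so
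\[
\Pr[\mathcal E]\ge(1-e^{-1/2})^2>1/7.
\]

Divide the nodes of $H'$ outside $S$ into two sides,
\[
A^*=A\cup\{t_v: v\in A\text{ is marked}\},\qquad
B^*=B\cup\{t_v: v\in B\cup S\text{ is marked}\}.
\]
No two terminals are adjacent. Hence an edge of $H'$ between $A^*$ and $B^*$ is of one of three kinds:
\begin{enumerate}
\item an edge of $F$ between $A$ and $B$;
\item an edge $t_vu$ with one of $v,u$ in $A$ and the other in $B$;
\item an edge $t_vu$ with $v\in S$ and $u\in A$.
\end{enumerate}
Let $Y_1,Y_2,Y_3$ be the numbers of edges of these kinds. When $\mathcal E$ occurs, $H'$ has $k$ element-disjoint paths from a terminal in $A^*$ to a terminal in $B^*$. Each path contains a node of $S$ or an edge between $A^*$ and $B^*$, and no such node or edge lies on two of the paths. Thus, in every outcome,
\begin{equation}\label{eq:count}
k\cdot\mathbf 1_{\mathcal E}\le |S|+Y_1+Y_2+Y_3.
\end{equation}

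Every edge of $F$ has the form $v\varphi(v)$. For $u\in\Gamma(v)$, the edge $t_vu$ exists with probability $1/k$. By \eqref{eq:x}, these two facts give $\E[Y_1+Y_2]\le2x(A,B)$. Each node of $S$ is marked with probability $1/k$ and then contributes at most $k$ edges to $Y_3$, so $\E[Y_3]\le|S|$. Taking expectations in \eqref{eq:count} gives $k/7\le2|S|+2x(A,B)$.
\end{proof}

\subsection{Revealing a part in rounds}

Fix $i$ and write $p=p_i$. Declare each node of $G$ {\em kept} independently with probability $1/2$, and let $V_i'$ consist of the kept nodes of $V_i$. For the analysis, also give each node an independent time $\tau(v)$. It equals $0$ with probability $1/2$, and each of $1,\ldots,k$ with probability $1/(2k)$.

The {\em record} of $v$ consists of $\lambda(v)$, $\pi(v)$, $\tau(v)$, whether $v$ is a leader, and whether $v$ is kept. Records of different nodes are independent. For $0\le j\le k$, define
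\begin{align*}
L_j&=\{v: v\text{ is a kept leader},\ \lambda(v)=i,\ \tau(v)\le j\},\\
W_j&=L_j\cup\{v: v\text{ is a kept follower},\ \pi(v)\in L_j\}.
\end{align*}
Then $W_0\subseteq W_1\subseteq\cdots\subseteq W_k\subseteq V_i'$. The {\em history at time $j$} is the sequence $(L_0,W_0,\ldots,L_j,W_j)$. The history does not say why a node has been left out so far, and this keeps the node available for later rounds.

\begin{lemma}\label{lem:history}
Condition on a history at time $j<k$ that has positive probability. The records remain independent, and for all $v,u\notin W_j$,
\[
\Pr[v\in L_{j+1}]\ge\frac{p}{8k},\qquad
\Pr[\,v\text{ is a kept follower and }\pi(v)=u\,]\ge\frac{x(v,u)}4 .
\]
\end{lemma}

\begin{proof}
Once the sets $L_0,\ldots,L_j$ are specified, whether a node has the prescribed membership in each $L_h$ and $W_h$, for $h\le j$, depends only on its own record. So we are conditioning on an intersection of events $\Omega_v$, one for each record, and this preserves independence.

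For $v\notin W_j$, the event $\Omega_v$ says exactly that $v$ is neither a kept leader with label $i$ and time at most $j$, nor a kept follower with $\pi(v)\in L_j$. The event that $v$ is a kept leader with label $i$ and time $j+1$ is contained in $\Omega_v$. As $u\notin L_j$, so is the event that $v$ is a kept follower with $\pi(v)=u$. These two events have unconditional probabilities $p/(8k)$ and $x(v,u)/4$. Conditioning on an event that contains them cannot decrease their probabilities.
\end{proof}

\subsection{Merging components}

We say that a component of $G[W_j]$ {\em merges} if it lies in the same component of $G[W_{j+1}]$ as some other component of $G[W_j]$.

\begin{lemma}\label{lem:merge}
Condition on a history at time $j<k$ in which $W_j$ is dominating and $G[W_j]$ is disconnected. Each component of $G[W_j]$ merges with probability at least $p/3584$.
\end{lemma}

\begin{proof}
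Let $C$ be the node set of a component. Let $P$ be the set of nodes with a neighbour in $C$, and $Q$ the set of nodes with a neighbour in $W_j-C$. Then $P\cup Q=V$ because $W_j$ is dominating, and $|P|,|Q|\ge k$ because $G$ has minimum degree at least $k$. Put
\[
S=P\cap Q,\qquad A=P-Q,\qquad B=Q-P.
\]
No edge joins $C$ to $W_j-C$, so $C\subseteq A$ and $W_j-C\subseteq B$. In particular, $S$ avoids $W_j$. Both ends of an edge $ab$ with $a\in A$ and $b\in B$ also avoid $W_j$: if $a\in C$ then $b\in P$, and if $b\in W_j-C$ then $a\in Q$, and neither is possible.

The component $C$ merges if $W_{j+1}$ contains a node of $S$, or both ends of an edge between $A$ and $B$. Write $\rho=p/(8k)$.

\medskip
\noindent{\bf Case 1: $|S|\ge k/28$.}
By Lemma~\ref{lem:history}, some node of $S$ enters $L_{j+1}$ with probability at least
\[
1-(1-\rho)^{k/28}\ge1-e^{-p/224}\ge p/448.
\]

\medskip
\noindent{\bf Case 2: $|S|<k/28$.}
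Build a flow network with an arc of capacity $1$ from the source to each $a\in A$, and an arc of capacity $1$ from each $b\in B$ to the sink. For $a\in A$ and $b\in B$, add an arc from $a$ to $b$ of capacity $x(a,b)+x(b,a)$. Every cut of this network has capacity
\[
|A-A'|+|B-B'|+x(A',B')
\]
for some $A'\subseteq A$ and $B'\subseteq B$. Suppose this capacity is less than $k/28$. Then
\[
|A'|=|P|-|S|-|A-A'|>k-k/14\ge k/2,
\]
and likewise $|B'|\ge k/2$. Yet $S'=V-(A'\cup B')$ satisfies $|S'|+x(A',B')<k/14$, contrary to Lemma~\ref{lem:cut}. Hence the network has a flow of value at least $k/28$.

Split the flow on each arc $ab$ into one portion of at most $x(a,b)$ and another of at most $x(b,a)$. One of these two kinds of portion accounts for at least half of the flow. The rest of the argument is symmetric in $A$ and $B$, so we may assume it is the first kind. We obtain numbers $f(a,b)$ with
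\[
0\le f(a,b)\le x(a,b),\qquad
\sum_{a\in A}f(a,b)\le1\quad\text{for each }b\in B,\qquad
\sum_{a,b}f(a,b)\ge\frac k{56}.
\]
From now on consider only pairs with $f(a,b)>0$. Each is an edge with both ends outside $W_j$.

Let $I_{ab}$ indicate an event of probability exactly $f(a,b)/4$ on which $a$ is a kept follower with $\pi(a)=b$. Let $J_b$ indicate an event of probability exactly $\rho$ on which $b\in L_{j+1}$. Such events exist by Lemma~\ref{lem:history}, after adding independent coins at each node to lower the probabilities to these values. The variables $I_{ab}$ depend only on node $a$, and $J_b$ depends only on node $b$. Set
\[
X=\sum_{a,b}I_{ab}J_b,\qquad
\mu=\E[X]=\frac\rho4\sum_{a,b}f(a,b)\ge\frac p{1792}.
\]
If $X>0$, then $C$ merges.

Expand $\E[X^2]$ as a sum over pairs $(a,b)$ and $(a',b')$.
\begin{itemize}
\item The terms with $a=a'$ and $b=b'$ sum to $\mu$.
\item The terms with $a=a'$ and $b\ne b'$ vanish, since $\pi(a)$ takes only one value.
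\item The terms with $a\ne a'$ and $b=b'$ sum to at most $\rho\sum_b\big(\sum_af(a,b)/4\big)^2\le\mu/4$.
\item The other terms involve four distinct nodes, so by independence they sum to at most $\mu^2$.
\end{itemize}
The Cauchy--Schwarz inequality now gives
\[
\Pr[X>0]\ge\frac{\mu^2}{\E[X^2]}\ge\frac{\mu}{5/4+\mu}\ge\frac p{3584}.
\]
The last step holds because $\mu/(5/4+\mu)$ increases with $\mu$ and $p/1792\le3/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:half}]
We have already checked the running time and the marginals of Algorithm~\ref{alg:partition}. The set $L_0$ contains each node independently with probability $p/8$. Every node has at least $k$ neighbours, so $W_0$ fails to be dominating with probability at most $ne^{-pk/8}$.

Condition on a history at time $0$ in which $W_0$ is dominating, and let $\ell_j$ be the number of components of $G[W_j]$. Every node has a neighbour in $W_0$, so every component of $G[W_{j+1}]$ contains a component of $G[W_j]$. If $s$ components merge, then $\ell_{j+1}\le\ell_j-s/2$. When $\ell_j\ge2$, Lemma~\ref{lem:merge} therefore gives
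\[
\E[\,\ell_{j+1}-1\mid\text{history at time }j\,]
\le\ell_j-1-\frac{p\,\ell_j}{7168}
\le\Big(1-\frac p{7168}\Big)(\ell_j-1).
\]
When $\ell_j=1$ we have $\ell_{j+1}=1$, so the final bound holds in that case too. Iterating and applying Markov's inequality,
\[
\Pr[\ell_k>1]\le\E[\ell_k-1]\le ne^{-pk/7168}.
\]
Adding the two failure probabilities shows that $W_k$ is a CDS with probability at least $1-2ne^{-pk/7168}$. Whenever it is, so is its superset $V_i'$.
\end{proof}

\section{Conclusion}

Node connectivity can be divided among disjoint sets of nodes with a constant-factor loss, as long as each share is at least a suitable multiple of $\log n$. Our constant is certainly far from the truth, and we do not determine the best one.

Theorem~\ref{thm:main} gives every node the same probability of joining a given part. A version with non-uniform probabilities would round the cut relaxation of the minimum-weight $k$-connected dominating set problem, for $k=\Omega(\log n)$, with constant losses in weight and connectivity. Our proof does not give this. A node would have to be able to follow several leaders, and Lemma~\ref{lem:history} depends on its following only one.

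\end{document}
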